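\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{reduction}{Reduction}

\newcommand{\pa}{\operatorname{pa}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\chk}[1]{\langle #1\rangle}

\title{Sparsest Bayesian Networks: Tight Inapproximability and\\
  Hardness of Proper Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A Bayesian network factors a distribution of $n$ variables along an
  acyclic digraph. The complete digraph always works, and structure
  learning asks for a digraph with as few arcs, or as few parameters, as
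  possible. Chickering, Heckerman, and Meek [JMLR 5(2004)] proved that
  minimizing the number of parameters is NP-hard even when the distribution
  is known exactly. Their gap is additive. Bhattacharyya, Choo, Gayen, and
  Myrisiotis [2024] conjectured that a multiplicative approximation is hard
  as well.

  We determine the order of the best approximation ratio for both
  objectives. Unless P $=$ NP, it is $\Theta(n)$ for the number of arcs and
  $2^{\Theta(n)}$ for the number of parameters, on uniform distributions
  over binary linear codes. More precisely, it is NP-hard to tell a
  distribution that has a network of bounded degree from one that is at
  total variation distance $1-O(1/n)$ from every network with at most
  $\delta n^2$ arcs, where $\delta>0$ is a constant. Consequently, unless
  NP $=$ RP, networks of bounded degree cannot be learned in polynomial time
  even if the learner may use $\delta n^2$ arcs. For nonsingular Gaussian
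  distributions, where the problem is to find the sparsest Cholesky factor
  of the inverse covariance matrix, we show that it is NP-hard to tell
  $n^{1+\epsilon}$ arcs from $\binom n2-n^{1+\epsilon}$ arcs.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\mu$ be the joint distribution of $n$ random variables. An acyclic
digraph $H$ on these variables is an \emph{I-map} of $\mu$ if $\mu$ is the
product of the conditional distributions of the variables $w$ given their
parents $\pa(w)$ in $H$. The digraph together with these conditional
distributions is a \emph{Bayesian network} for $\mu$ \cite{pearl}. By the
chain rule, every complete acyclic digraph is an I-map. A network is useful
only when it is much sparser than that, and how sparse it can be depends
heavily on the order of the variables.

There are two standard objectives. We write $\eta(\mu)$ for the minimum
number of arcs in an I-map of $\mu$; this is what the sparsest permutation
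method of Raskutti and Uhler~\cite{raskutti-uhler} computes. For Boolean
variables, a network on $H$ has $\sum_w 2^{|\pa(w)|}$ parameters, and we
write $\pi(\mu)$ for the minimum of this number over all I-maps. It is what
consistent scoring criteria minimize when the sample is large \cite{chm}.

Chickering, Heckerman, and Meek~\cite{chm} proved that computing $\pi$ for
discrete variables is NP-hard, even with oracles for independence, inference,
and information queries. Bhattacharyya et al.~\cite{bcgm} extended this to
the search problem in which a small network is promised to exist. They
pointed out that the reduction of \cite{chm} gives only an additive gap, and
conjectured that a multiplicative gap is also hard, even under the promise.
Inapproximability results are known for neighboring problems, such as
maximum-likelihood polytrees \cite{dasgupta} and the maximization of
arbitrary local scores listed in the input \cite{hss}. In those problems the
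objective is the quality of the fit, and they do not bound the size of a
network that represents a given distribution.

We prove the conjecture with the largest possible gap. Our hard
distributions are very simple: they are uniform over a binary linear code,
given by a generator matrix. We call them \emph{linear distributions}. They
can be sampled efficiently, and Gaussian elimination answers all three kinds
of oracle queries about them.

\begin{theorem}\label{thm:ratio}
  There is a constant $\gamma>0$ such that, for linear distributions $\mu$
  on $n$ bits, it is NP-hard to approximate $\eta(\mu)$ within ratio
  $\gamma n$, and NP-hard to approximate $\pi(\mu)$ within ratio
  $2^{\gamma n}$.
\end{theorem}

Both bounds are tight up to the value of $\gamma$. The complete network has
fewer than $2^n$ parameters. For arcs, take the finest partition of the
variables into mutually independent classes, of sizes $n_1,n_2,\dots$, and
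put a complete network on each class. The classes are the components of the
matroid of the code, and can be found in polynomial time. Every connected
component of an I-map is a union of classes, so $\eta(\mu)\ge\sum_i(n_i-1)$.
We used $\sum_i\binom{n_i}{2}$ arcs, which gives ratio $n/2$.

Theorem~\ref{thm:ratio} follows from a gap that survives when the network is
only required to resemble $\mu$. Let $\tv$ denote total variation distance.
The degree of a variable counts both its parents and its children.

\begin{theorem}\label{thm:gap}
  There are positive constants $d$, $\delta$, and $c$ such that, given a
  linear distribution $\mu$ on $n$ bits, it is NP-hard to distinguish the
  following two cases.
  \begin{enumerate}
  \item[(i)] $\mu$ has an I-map of maximum degree at most $d$.
  \item[(ii)] Every distribution $\nu$ on $\{0,1\}^n$ with
    $\eta(\nu)\le\delta n^2$ satisfies $\tv(\mu,\nu)\ge 1-c/n$.
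  \end{enumerate}
\end{theorem}

This has a consequence for learning from samples. A network of bounded
in-degree can be learned in total variation distance from a nearly linear
number of samples, by algorithms that take exponential time
\cite{cdks,bcd}. Efficient algorithms are known for trees \cite{chow-liu},
and for bounded degree under a faithfulness assumption \cite{sgs} or, for
suitably positive distributions, when the output is a factor graph
\cite{akn}. If the output has to be a Bayesian network on the observed
variables, then bounded degree alone does not help.

\begin{theorem}\label{thm:learning}
  Let $d$ and $\delta$ be as in Theorem~\ref{thm:gap}. Unless NP $=$ RP, no
  randomized polynomial-time algorithm has the following guarantee. Given
  samples from a distribution $\mu$ on $\{0,1\}^n$ that has an I-map of
  maximum degree at most $d$, it outputs with probability at least $2/3$ a
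  digraph with at most $\delta n^2$ arcs that is an I-map of some $\nu$ with
  $\tv(\mu,\nu)\le0.99$.
\end{theorem}

A network with at most $2^{\delta n}$ parameters has in-degrees at most
$\delta n$, and hence at most $\delta n^2$ arcs. So
Theorem~\ref{thm:learning} confirms the conjecture of \cite{bcgm} in its
promise form: the learner is promised $O(n)$ parameters and cannot achieve
$2^{\delta n}$.

The other main family of Bayesian networks is the Gaussian one. For a
nonsingular Gaussian distribution with covariance matrix $\Sigma$, the value
$\eta$ is the smallest number of off-diagonal nonzeros in the Cholesky factor
of a symmetric permutation of $\Sigma^{-1}$ \cite{raskutti-uhler}. It is the
noiseless form of $\ell_0$-penalized maximum likelihood \cite{vdgb}. When no
numerical cancellation occurs, this is the chordal completion problem, which
is NP-hard \cite{yannakakis} and has no polynomial-time approximation scheme
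unless P $=$ NP \cite{cao-sandeep}. However, chordal completion can be
approximated within $O(\sqrt n\log^{3.5}n)$ \cite{akr}, so a nearly linear
gap has to come from cancellation. A short reduction provides one.

\begin{theorem}\label{thm:gaussian}
  Fix $\epsilon\in(0,1)$. Given an $n\times n$ positive definite integer
  matrix $\Sigma$ with entries bounded by a polynomial in $n$, it is NP-hard
  to distinguish whether the Gaussian distribution
  $\mu=\mathcal N(0,\Sigma)$ has $\eta(\mu)\le n^{1+\epsilon}$ or
  $\eta(\mu)\ge\binom n2-n^{1+\epsilon}$.
\end{theorem}

Section~\ref{sec:gaussian} proves Theorem~\ref{thm:gaussian} by attaching one
large block of variables to a small NP-hard instance.
Section~\ref{sec:linear} gives a reduction of linear size, based on the PCP
theorem and lossless expanders, and proves
Theorems~\ref{thm:ratio}--\ref{thm:learning}. Section~\ref{sec:remarks}
discusses what the reductions leave open.

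\section{The Gaussian reduction}\label{sec:gaussian}

We write $[N]=\{1,\dots,N\}$. Given an ordering of the variables, the
\emph{predecessors} of a variable are all the variables before it. We use the
following standard fact \cite{pearl}. If $H$ is an acyclic digraph with a
fixed topological ordering, then $H$ is an I-map if and only if each
variable is conditionally independent of its other predecessors given its
parents.

Holyer~\cite{holyer} proved that it is NP-complete to decide whether the
edges of a graph can be partitioned into triangles. Let $G$ be an instance on
the vertex set $[r]$, where we may assume that $r\ge3$ and that all degrees
are even. Let $\mathcal T$ be the set of its triangles, let $t=|\mathcal T|$,
and let $\one_T\in\{0,1\}^r$ be the incidence vector of a triangle $T$. Let
$M$ be the adjacency matrix of $G$ with half the degrees put on the diagonal.
For $S\subseteq\mathcal T$, set
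\[
  M_S=M-\sum_{T\in S}\one_T\one_T^{\top}.
\]
Then $M_S=0$ if and only if $S$ partitions the edges of $G$.

\begin{reduction}\label{red:gaussian}
  Given $G$ and an integer $N\ge r$, choose a prime $p$ with $N<p\le2N$. For
  $i\in[N]$, let $u_i\in\{0,\dots,p-1\}^r$ be the vector
  $(1,i,\dots,i^{r-1})$ reduced modulo $p$. Let $B=4r^4N^2$ and
  $\lambda=2NB^2+1$. Introduce $n=t+N$ centered, jointly Gaussian variables,
  $W_T$ for $T\in\mathcal T$ and $X_i$ for $i\in[N]$. The variables $W_T$
  are independent and have variance one, and
  \[
    \Cov(X_i,W_T)=u_i^{\top}\one_T,\qquad
    \Cov(X_i,X_k)=\lambda\,[i=k]+u_i^{\top}Mu_k .
  \]
\end{reduction}

Any $r$ of the vectors $u_i$ are linearly independent over the reals, because
their determinant is a nonzero Vandermonde determinant modulo $p$. The
entries of $M_S$ have absolute value at most $r^2$, so
$|u_i^{\top}M_Su_k|\le B$ for all $S$, $i$, and $k$. Conditioning on the
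variables $W_T$ with $T\in S$ leaves $X_1,\dots,X_N$ with the covariance
matrix
\begin{equation}\label{eq:schur}
  K_S(i,k)=\lambda\,[i=k]+u_i^{\top}M_Su_k .
\end{equation}
In particular, $K_{\mathcal T}$ is the Schur complement of the identity block
in the matrix $\Sigma$ specified by the reduction. It is strictly diagonally
dominant with a positive diagonal, since $\lambda>NB$. Hence $\Sigma$ is
positive definite, and $\mu=\mathcal N(0,\Sigma)$ is well defined.

If $S$ partitions the edges, then conditioning on $S$ makes the $X_i$
independent. The next proposition says that no other variables can cancel a
nonzero entry of \eqref{eq:schur}.

\begin{proposition}\label{prop:forced}
  Fix a topological ordering of an I-map of $\mu$. Suppose that $X_i$
  precedes $X_k$, and let $S$ be the set of triangles $T$ such that $W_T$
  precedes $X_k$. If $u_i^{\top}M_Su_k\ne0$, then $X_i$ is a parent of $X_k$.
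\end{proposition}
\begin{proof}
  The conditional expectation of $X_k$ given its predecessors is a linear
  function of them, with unique coefficients because $\Sigma$ is nonsingular.
  It equals the conditional expectation given the parents. So it suffices to
  show that the coefficient of $X_i$ is nonzero.

  Let $I$ be the set of indices $j$ such that $X_j$ precedes $X_k$, and let
  $\beta\in\mathbb R^I$ be the coefficients of these variables. Conditioning
  first on the $W_T$ with $T\in S$, we get $K_S[I,I]\,\beta=K_S[I,k]$. By
  \eqref{eq:schur}, this has the form $\lambda\beta=g-Q\beta$, where the
  vector $g$ and the matrix $Q$ have integer entries of absolute value at
  most $B$, and $g_i=u_i^{\top}M_Su_k$. It follows that
  $\|\beta\|_\infty\le B/(\lambda-NB)$, and then
  \[
    |(Q\beta)_i|\le\frac{NB^2}{\lambda-NB}<1 .
  \]
  Since $g_i$ is a nonzero integer, $\beta_i\ne0$.
\end{proof}

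\begin{lemma}\label{lem:gaussian}
  If the edges of $G$ can be partitioned into triangles, then
  $\eta(\mu)\le r^4n$. Otherwise $\eta(\mu)\ge\binom n2-r^4n$.
\end{lemma}
\begin{proof}
  Suppose that $S$ is such a partition. Put the $W_T$ with $T\in S$ first,
  then the $X_i$, and then the other $W_T$. Take all forward arcs except
  those between two of the $X_i$. This is an I-map because $K_S$ is diagonal,
  and it has at most $tn\le r^4n$ arcs.

  Now suppose that $M_S\ne0$ for every $S$, and fix a topological ordering of
  an I-map. Let $S(k)$ be the set of triangles whose variables precede $X_k$.
  These sets are nested, so at most $t+1$ of them are distinct. The kernel of
  each $M_S$ is a proper subspace, and contains at most $r-1$ of the vectors
  $u_k$. Thus $M_{S(k)}u_k\ne0$ for all but at most $(t+1)(r-1)$ indices $k$.
  When $M_{S(k)}u_k\ne0$, at most $r-1$ of the $u_i$ are orthogonal to it. By
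  Proposition~\ref{prop:forced}, at most $(t+2)(r-1)N$ pairs of the $X_i$ are
  nonadjacent. At most $tn$ pairs involve some $W_T$. So the number of
  nonadjacent pairs is at most $(t+2)rn\le r^4n$.
\end{proof}

Theorem~\ref{thm:gaussian} follows by taking $N=r^{\lceil4/\epsilon\rceil}$.
Then $r^4\le n^{\epsilon}$, and the entries of $\Sigma$ are $O(n^7)$.

\section{The tight bounds}\label{sec:linear}

Let $\mu$ be uniform over a binary linear code $C$ of length $n$. We call the
variables \emph{bits}. A \emph{check} is a set of bits whose sum vanishes on
every codeword. Under symmetric difference, the checks form a vector space of
dimension $n-\dim C$. A bit $w$ is \emph{determined} by a set $S$ of other
bits if some check contains $w$ and is contained in $S\cup\{w\}$. In that
case $w$ is a sum of bits of $S$. Otherwise $w$ is uniform and independent of
the bits of $S$. Gaussian elimination decides which case holds.

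We need two known results. The first is the PCP theorem with parallel
repetition, written in terms of the conflict graph of Feige et
al.~\cite{fglss}.

\begin{lemma}[\cite{almss,raz,feige}]\label{lem:pcp}
  For every $s\in(0,1)$ there is an integer $\Delta$ for which the following
  problem is NP-hard. The input is a graph $G$ of maximum degree at most
  $\Delta$, whose vertex set $V$ is partitioned into nonempty groups
  $V_1,\dots,V_m$ of size at most $\Delta$. In a yes-instance, some
  independent set meets every group. In a no-instance, every independent set
  meets at most $sm$ groups.
\end{lemma}
\begin{proof}
  Parallel repetition \cite{raz}, applied to the gap version of 3\textsc{sat}
  with five occurrences per variable \cite{almss,feige}, gives label cover
  instances whose degrees and alphabets are bounded in terms of $s$, and for
  which it is NP-hard to decide whether all constraints, or at most an $s$
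  fraction of them, can be satisfied. Make a group for each constraint, with
  a vertex for each pair of labels that satisfies it. Join two vertices if
  they give different labels to a common variable.
\end{proof}

By taking disjoint copies, we may assume that $m$ exceeds any given constant.
The second result is the construction of lossless expanders by Capalbo et al.
It matters below that $\kappa$ does not depend on $a$.

\begin{lemma}[\cite{crvw}]\label{lem:expander}
  There is a constant $\kappa\in(0,1]$ such that for every integer $a\ge1$
  there is an integer $D\ge20$ with the following property. Given a large
  enough $m$ and a set $E$ with $|E|\le am$, one can construct in polynomial
  time sets $\Gamma(e)\subseteq[m]$, $e\in E$, of size at most $D$, such that
  \begin{enumerate}
  \item[(a)] every $i\in[m]$ lies in at most $2aD$ of these sets; and
  \item[(b)] for every $F\subseteq E$ with $|F|\le\kappa m/D$, at least
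    $0.8D|F|$ indices lie in $\Gamma(e)$ for exactly one $e\in F$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The theorem of \cite{crvw} (see also \cite[Section~10]{hlw}), with error
  $0.1$, gives an absolute constant $\kappa_0>0$ with the following property.
  For every fixed power of two $T$ there is a $D_0$ such that, for every
  large power of two $m_0$, one can construct in polynomial time a bipartite
  graph with $Tm_0$ left vertices of degree $D_0$ and $m_0$ right vertices,
  in which every set $F$ of at most $\kappa_0m_0/D_0$ left vertices has at
  least $0.9D_0|F|$ neighbors.

  Take $m/80<m_0\le m/40$ and $T\ge80a$, and keep only $|E|$ left vertices.
  Replace each right vertex by $20$ twins. The left degree becomes
  $D=20D_0$, there are at most $m/2$ right vertices, and every $F$ with
  $|F|\le\kappa_0m/(4D)$ has at least $0.9D|F|$ neighbors. Next split each
  right vertex into as few vertices of degree at most $2aD$ as possible.
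  There are at most $aDm$ edges, so this adds at most $m/2$ vertices, and it
  shrinks no neighborhood. Let $\Gamma(e)$ be the neighborhood of $e$, and
  let $\kappa=\min\{1,\kappa_0/4\}$. For $F$ as in (b), the number of indices
  covered exactly once is at least $2\cdot0.9D|F|-D|F|$.
\end{proof}

We fix the constants in the following order:
\[
  s=\kappa/6,\qquad \Delta\text{ from Lemma~\ref{lem:pcp}},\qquad
  b=\lceil2/s\rceil,\qquad a=b\Delta^2,\qquad
  D\text{ from Lemma~\ref{lem:expander}}.
\]

The reduction gives each group a secret bit, which is not a variable of the
distribution. Each vertex of the group holds a block of bits whose sum is the
secret. A sparse network can reveal one block per group and then compute
everything else. But the blocks of two adjacent vertices together reveal many
parities of other secrets. If too many such parities appear while most
secrets are still unknown, they must satisfy the checks of an expander code,
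and these checks are long.

\begin{reduction}\label{red:linear}
  Let $G$ be an instance of Lemma~\ref{lem:pcp}. Replace each edge by $b$
  parallel copies, called \emph{links}. Let $E$ be the set of links, and
  construct the sets $\Gamma(e)$ of Lemma~\ref{lem:expander}. Introduce a bit
  $z_p$ for each vertex $p$, and a \emph{pair} of bits
  $R_e=\{y_{e,p},y_{e,q}\}$ for each link $e$ with ends $p$ and $q$. The
  \emph{block} $B_p$ consists of $z_p$ and the bits $y_{e,p}$ for all links
  $e$ at $p$. Let $C$ be the set of assignments to these bits for which there
  is an $x\in\mathbb F_2^m$ with
  \begin{align}
    \sum_{w\in B_p}w&=x_i
      &&\text{for all $i\in[m]$ and $p\in V_i$},\label{eq:block}\\
    \sum_{w\in R_e}w&=\sum_{i\in\Gamma(e)}x_i
      &&\text{for all $e\in E$}.\label{eq:pair}
  \end{align}
  Let $\mu$ be the uniform distribution on the linear code $C$.
\end{reduction}

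We have $|E|\le am/2$, so the number of bits is $n=|V|+2|E|\le2am$. The
blocks partition the bits, and the pairs are disjoint. One may choose $x$ and
one bit of each pair freely; then \eqref{eq:pair} and \eqref{eq:block} fix
the other bits. Since $x$ can be read from the codeword by \eqref{eq:block},
it follows that $\dim C=m+|E|$. This description gives a generator matrix. It
also presents $\mu$ as a marginal of a bounded-degree network with hidden
variables $x_1,\dots,x_m$, which is the form of input used in \cite{chm}.

\begin{proposition}\label{prop:yes}
  There is a constant $d$ such that, if $G$ is a yes-instance, then $\mu$ has
  an I-map of maximum degree at most $d$.
\end{proposition}
\begin{proof}
  Let $\{p_1,\dots,p_m\}$ be an independent set with $p_i\in V_i$. Let $Z$
  consist of the blocks $B_{p_1},\dots,B_{p_m}$ and one bit from each pair
  that these blocks miss. By independence, $Z$ contains exactly one bit of
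  every pair, so $|Z|=m+|E|$.

  Put the bits of $Z$ first, without parents. Next put the remaining bit of
  each pair $R_e$. Its parents are the other bit of $R_e$ and the bits of the
  blocks $B_{p_i}$ with $i\in\Gamma(e)$. Finally put the remaining bits
  $z_q$. For $q\in V_i$, the parents of $z_q$ are the other bits of $B_q$ and
  the bits of $B_{p_i}$. By \eqref{eq:block} and \eqref{eq:pair}, every bit
  outside $Z$ is determined by its parents. Thus $Z$ determines the codeword,
  and since $|Z|=\dim C$, its bits are independent. So this digraph is an
  I-map.

  A block has at most $b\Delta+1$ bits, so a bit has at most
  $1+D(b\Delta+1)$ parents. By Lemma~\ref{lem:expander}(a), it has at most
  $1+\Delta+2aD$ children.
\end{proof}

For the other direction we need to know all the checks. For $A\subseteq V$
and $F\subseteq E$, let $\chk{A,F}$ be the symmetric difference of the blocks
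$B_p$, $p\in A$, and the pairs $R_e$, $e\in F$.

\begin{proposition}\label{prop:checks}
  Every check is $\chk{A,F}$ for a unique choice of $A$ and $F$. The set
  $\chk{A,F}$ is a check if and only if
  \begin{equation}\label{eq:parity}
    |A\cap V_i|+|\{e\in F: i\in\Gamma(e)\}|
    \quad\text{is even for every } i\in[m].
  \end{equation}
\end{proposition}
\begin{proof}
  The map $(A,F)\mapsto\chk{A,F}$ is linear. It is injective, because the
  bits $z_p$ identify $A$ and the pairs are disjoint. By \eqref{eq:block} and
  \eqref{eq:pair}, the sum of the bits of $\chk{A,F}$ is a linear form in
  $x$, in which the coefficient of $x_i$ is the number in \eqref{eq:parity}.
  As every $x$ occurs, this proves the second statement. The solutions of
  \eqref{eq:parity} form a space of dimension at least $|V|+|E|-m=n-\dim C$,
  so they account for all the checks.
\end{proof}

The next lemma is the main step. Its proof reads a solution of the source
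problem from the vertices that are ``full,'' a device that Cao and
Sandeep~\cite{cao-sandeep} use for minimum fill-in. It also uses two standard
arguments about expanders: counting uniquely covered indices
\cite{sipser-spielman}, and excluding sums of intermediate size \cite{bsw}.
Let
\[
  L=\Big\lfloor\frac{\kappa m}{D(b\Delta+1)}\Big\rfloor .
\]

\begin{lemma}\label{lem:no}
  If $G$ is a no-instance, then in every ordering of the bits, at least $m/2$
  bits are determined by their predecessors but not by any set of fewer than
  $L$ predecessors.
\end{lemma}
\begin{proof}
  Deleting one end of each edge leaves an independent set. Hence a vertex set
  that induces $j$ edges of $G$ meets at most $sm+j$ groups. In particular,
  $G$ has at least $(1-s)m$ edges, and $|E|\ge b(1-s)m\ge2m$.

  The pairs are disjoint, so some prefix $S$ of the ordering contains exactly
  $2m$ of them. Call a link $e$ \emph{full} if $R_e\subseteq S$, and a vertex
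  $p$ \emph{full} if $B_p\subseteq S$. Let $f$ be the number of full
  vertices. If both ends of an edge are full, then so are its $b$ links. So
  the full vertices induce at most $2m/b\le sm$ edges, and
  \begin{equation}\label{eq:few}
    \text{at most $2sm=\kappa m/3$ groups contain a full vertex.}
  \end{equation}

  We claim that every check $\chk{A,F}\subseteq S$ satisfies
  \begin{equation}\label{eq:gap}
    |F|\le\frac{\kappa m}{D}\quad\Longrightarrow\quad
    |F|\le\frac{\kappa m}{2D}.
  \end{equation}
  Indeed, by Lemma~\ref{lem:expander}(b) and \eqref{eq:parity}, the set $A$
  meets at least $0.8D|F|$ groups. At most $2|F|$ vertices are ends of links
  in $F$. If $p\in A$ is not one of them, then no bit of $B_p$ cancels, so
  $B_p\subseteq\chk{A,F}\subseteq S$ and $p$ is full. From \eqref{eq:few} and
  $D\ge20$ we get
  \[
    0.7D|F|\le(0.8D-2)|F|\le\kappa m/3,
  \]
  which proves \eqref{eq:gap}.

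  Let $U$ be the space of checks contained in $S$, and let $U_0$ be the
  subspace spanned by those with at most $L$ bits. We compare their
  dimensions. If $A$ consists of full vertices and $F$ of full links, then
  $\chk{A,F}\subseteq S$. These sets form a space of dimension $f+2m$, on
  which \eqref{eq:parity} imposes $m$ linear conditions. Therefore
  \begin{equation}\label{eq:U}
    \dim U\ge f+m .
  \end{equation}

  Now let $\chk{A,F}\subseteq S$ be a check with at most $L$ bits. It
  contains $z_p$ for each $p\in A$, so $|A|\le L$, and at most $b\Delta L$
  links have an end in $A$. It also contains $R_e$ for each $e\in F$ with no
  end in $A$. Hence $|F|\le(b\Delta+1)L\le\kappa m/D$, and
  $|F|\le\kappa m/(2D)$ by \eqref{eq:gap}. If two checks in $U$ have at most
  $\kappa m/(2D)$ links each, then their sum has at most $\kappa m/D$ links,
  and by \eqref{eq:gap} it again has at most $\kappa m/(2D)$. By induction,
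  every $\chk{A,F}\in U_0$ has $|F|\le\kappa m/(2D)\le m/2$.

  Consider the linear map $\chk{A,F}\mapsto F$ on $U_0$. A binary linear
  space of dimension $j$ takes all values on some $j$ coordinates, and so
  contains a vector of weight at least $j$. Thus the image has dimension at
  most $m/2$. The kernel consists of checks $\chk{A,\emptyset}\subseteq S$,
  in which every vertex of $A$ is full, so it has dimension at most $f$.
  Therefore
  \begin{equation}\label{eq:U0}
    \dim U_0\le f+m/2 .
  \end{equation}

  A bit of $S$ is determined by its predecessors if and only if it is the
  last bit of a check in $U$. A basis in echelon form shows that there are
  exactly $\dim U$ such bits. Each one that is determined by fewer than $L$
  predecessors is the last bit of a check in $U_0$, so at most $\dim U_0$ of
  them are. The lemma follows from \eqref{eq:U} and \eqref{eq:U0}.
\end{proof}

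Lemma~\ref{lem:no} already forces $mL/2=\Omega(n^2)$ arcs in an I-map of
$\mu$. For total variation distance we need a little more, because many bits
with inadequate parents might all be guessed correctly together. It is enough
to rule this out for two bits at a time.

\begin{lemma}\label{lem:tv}
  Let $\mu$ be any linear distribution on $n$ bits, and let $H$ be an acyclic
  digraph on these bits with a fixed topological ordering. Let $J$ be a set
  of $h\ge1$ bits. Suppose that each $w\in J$ is determined by its
  predecessors, but not by $\pa(w)$, and not by
  $\pa(w)\cup\pa(w')\cup\{w'\}$ for any earlier $w'\in J$. Then every
  distribution $\nu$ that has $H$ as an I-map satisfies
  \[
    \tv(\mu,\nu)\ge1-\frac{8n}{h^2}-2^{-h/2}.
  \]
\end{lemma}
\begin{proof}
  Let $C$ be the support of $\mu$, and let $k=\dim C$. The set $J_0$ of bits
  that are not determined by their predecessors has size $k$ and is disjoint
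  from $J$. Write $\nu(v)=\prod_w\nu_w(v_w\mid v_{\pa(w)})$, where the
  $\nu_w$ are the conditional probability tables. For $w\in J_0\cup J$, let
  \[
    \phi_w(v)=\max\{\log_2\nu_w(v_w\mid v_{\pa(w)}),\,-2\}\in[-2,0],
  \]
  and let $\bar\phi_w(v)$ be the average of $\phi_w$ over the two values of
  $v_w$. Then $\bar\phi_w\le-1$. This is clear if one of the two
  probabilities is less than $1/4$, and otherwise it holds because their
  product is at most $1/4$. The difference $\psi_w=\phi_w-\bar\phi_w$ is
  $(-1)^{v_w}$ times a function of $v_{\pa(w)}$, and $|\psi_w|\le1$.

  Draw $v$ from $\mu$. Suppose that $w'$ precedes $w$, and that both are in
  $J_0$ or both are in $J$. Then $v_w$ is uniform and independent of the bits
  in $\pa(w)\cup\pa(w')\cup\{w'\}$, so $\mathbb E[\psi_w\psi_{w'}]=0$. Hence
  $\Psi=\sum_{w\in J_0\cup J}\psi_w$ satisfies
  \[
    \mathbb E[\Psi^2]
    \le2\,\mathbb E\Big[\Big(\sum_{w\in J_0}\psi_w\Big)^2\Big]
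      +2\,\mathbb E\Big[\Big(\sum_{w\in J}\psi_w\Big)^2\Big]
    \le2k+2h\le2n .
  \]
  By Markov's inequality, the event $\mathcal E=\{v\in C:\Psi(v)\le h/2\}$
  has $\mu(\mathcal E)\ge1-8n/h^2$. For $v\in\mathcal E$,
  \[
    \log_2\nu(v)\le\sum_{w\in J_0\cup J}\phi_w(v)
    \le-(k+h)+\Psi(v)\le-k-h/2 .
  \]
  Since $|\mathcal E|\le2^k$, we get $\nu(\mathcal E)\le2^{-h/2}$. Finally,
  $\tv(\mu,\nu)\ge\mu(\mathcal E)-\nu(\mathcal E)$.
\end{proof}

The three theorems on Boolean networks now follow.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
  Apply Reduction~\ref{red:linear}. Yes-instances give case (i) by
  Proposition~\ref{prop:yes}. Set
  \[
    \delta=\frac{\kappa}{64a^2D(b\Delta+1)} .
  \]
  Let $H$ be an acyclic digraph on the bits with at most $\delta n^2$ arcs,
  and fix a topological ordering. Call a bit \emph{light} if it has fewer
  than $\lfloor L/2\rfloor$ parents. For large $m$ we have
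  $\lfloor L/2\rfloor\ge\kappa m/(4D(b\Delta+1))$. As $n\le2am$, the number
  of bits that are not light is at most
  $\delta n^2/\lfloor L/2\rfloor\le m/4$.

  Let $J(H)$ be the set of light bits $w$ that are determined by their
  predecessors, but not by $\pa(w)$, and not by
  $\pa(w)\cup\pa(w')\cup\{w'\}$ for any earlier light bit $w'$. All these
  sets consist of fewer than $L$ predecessors of $w$. So $J(H)$ contains
  every light bit among those given by Lemma~\ref{lem:no}, and
  \begin{equation}\label{eq:J}
    |J(H)|\ge m/4\quad\text{if $G$ is a no-instance.}
  \end{equation}
  Whatever $G$ is, $J(H)$ satisfies the hypothesis of Lemma~\ref{lem:tv} when
  it is nonempty. Since $m/4\ge n/(8a)$, there is a constant $c$ such that
  every $\nu$ with I-map $H$ satisfies
  \begin{equation}\label{eq:far}
    |J(H)|\ge m/4\quad\Longrightarrow\quad
    \tv(\mu,\nu)\ge1-\frac{512a^2}{n}-2^{-n/(16a)}\ge1-\frac cn .
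  \end{equation}
  By \eqref{eq:J} and \eqref{eq:far}, no-instances give case (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
  We may assume that $d\ge2$ and that $n$ is large. In case (i) of
  Theorem~\ref{thm:gap}, $\eta(\mu)\le dn$ and $\pi(\mu)\le2^dn$. In case
  (ii), taking $\nu=\mu$ shows that $\eta(\mu)>\delta n^2$. Then every I-map
  has a bit with more than $\delta n$ parents, so $\pi(\mu)>2^{\delta n}$.
  Take $\gamma=\delta/d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:learning}]
  Suppose that such a learner exists. Given an instance $G$ of
  Lemma~\ref{lem:pcp}, construct $\mu$ by Reduction~\ref{red:linear} and run
  the learner on random codewords, stopping it at its polynomial time bound.
  Accept if it outputs an acyclic digraph $H$ with at most $\delta n^2$ arcs
  and $|J(H)|<m/4$. The set $J(H)$ is computed with $O(n^2)$ Gaussian
  eliminations. By \eqref{eq:J}, a no-instance is never accepted. On a
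  yes-instance, the learner succeeds with probability at least $2/3$ by
  Proposition~\ref{prop:yes}. When it succeeds and $n>100c$, we have
  $|J(H)|<m/4$ by \eqref{eq:far}. Hence NP $\subseteq$ RP.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

For Boolean networks, the trivial algorithm has the optimal approximation
ratio, up to a constant factor for arcs and a constant factor in the exponent
for parameters. For Gaussian networks it also has ratio $n/2$, where the
independent classes are the components of the graph of nonzero covariances,
and Theorem~\ref{thm:gaussian} excludes every ratio $n^{1-\epsilon}$.

Reduction~\ref{red:linear} can also be read as a statement about encoding.
Call a parity-check matrix \emph{triangular} if, after a permutation of the
columns, its rows end in distinct positions; such a matrix encodes by
substitution. By Proposition~\ref{prop:yes} and Lemma~\ref{lem:no}, it is
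NP-hard to tell a code that has a triangular parity-check matrix with bounded
row and column weights from a code all of whose triangular parity-check
matrices have $\Omega(n^2)$ ones.

The reductions leave three questions. First, our constant $d$ is large, and
it would be interesting to get the same gap with in-degree two. Breaking the
long sums into partial sums does not work directly, because the new variables
can expose the secret bits. Second, linear distributions are not strictly
positive, and we have not proved Theorem~\ref{thm:gap} for networks whose
conditional probabilities are bounded away from zero. Third,
Theorem~\ref{thm:gaussian} concerns exact representation only. The
coefficients forced by Proposition~\ref{prop:forced} are small, and the proof
says nothing about approximation in total variation distance. We do not know
whether Theorem~\ref{thm:gap} holds for Gaussian distributions.

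\end{document}
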